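\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\bb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
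\newcommand{\ct}{\operatorname{ct}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Toric Landau--Ginzburg models and Grassmannians]{Toric Landau--Ginzburg models for complete intersections in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fano complete intersections in Grassmannians are known to have weak Landau--Ginzburg models. We prove that they have toric ones. For each of them we write down a Laurent polynomial that has the right period, corresponds to a toric degeneration, and extends to a morphism from a smooth projective variety to a line, with an anticanonical simple normal crossing fiber over infinity. We find the singular points of all other fibers except the central one. The existence theorem extends to products of Grassmannians and complete flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

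According to Mirror Symmetry, a smooth Fano variety corresponds to a pencil of Calabi--Yau varieties, its Landau--Ginzburg model. Usually one first finds an affine piece of this pencil, given by a Laurent polynomial. The polynomial is called a \emph{weak Landau--Ginzburg model} if its period reproduces the Gromov--Witten invariants of the Fano variety. It is called a \emph{toric} one if, moreover, its Newton polytope comes from a toric degeneration, and the pencil can be compactified fiberwise to a smooth variety with trivial canonical class. Conjecturally, toric models exist for all smooth Fano varieties, see \cite{Prz13} and \cite[Conjecture~1.3]{PSh17}.

A Laurent polynomial for a Grassmannian was proposed by Eguchi, Hori, and Xiong \cite{EHX97}. Starting from it, Batyrev, Ciocan-Fontanine, Kim, and van Straten \cite{BCFKS98,BCFKS00} proposed mirrors for complete intersections in Grassmannians; these mirrors are subvarieties of tori. Przyjalkowski and Shramov turned them into weak Landau--Ginzburg models, first for Grassmannians of planes \cite[Theorem~1.1]{PSh17}, and then for all Grassmannians \cite{PSh15}; see also \cite{Pr17}. Doran and Harder \cite{DH16} obtained Laurent polynomials together with toric degenerations, for Grassmannians and for many complete intersections in partial flag varieties.

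This leaves the compactification, which is \cite[Problem~13.3]{PSh17}; an unpublished approach of Harder for Grassmannians of planes is mentioned there. Smooth compactifications were constructed for Fano threefolds \cite{Prz17}, for complete intersections in projective spaces \cite{Prz18}, and for several fourfolds in Grassmannians of planes, see \cite{PSh14} and the recent paper \cite{Ov26}. We construct them for all Grassmannians and in all dimensions.

\begin{theorem}\label{theorem:intro}
Every smooth Fano complete intersection in a Grassmannian $\Gr(k,n)$ has a toric Landau--Ginzburg model. This model extends to a morphism $Z\to\PP^1$, where $Z$ is smooth and projective, and the fiber over infinity is a reduced anticanonical divisor with simple normal crossings.

The same holds for a smooth complete intersection of divisors of classes $L_1,\dots,L_l$ in any product $G$ of Grassmannians and complete flag varieties $\Fl_n$, provided that $-K_G-\sum L_j$ is ample.
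\end{theorem}

For a Grassmannian we also show that the finite non-central fibers have at worst ordinary double points, and we list these points (Theorem~\ref{theorem:nodes}). Another consequence is that the general mirrors proposed in \cite{BCFKS98} for Calabi--Yau complete intersections in Grassmannians have smooth projective models with trivial canonical class, whatever their dimension is (Corollary~\ref{corollary:CY}).

The new part of Theorem~\ref{theorem:intro} is the smooth compactification. In general our polynomials are degenerate with respect to their Newton polytopes, so that the closures of their fibers in toric varieties are singular. For this reason we do not start from a toric variety. We use the description of the mirror, due to Marsh and Rietsch \cite{MR20}, as an open subset of a Grassmannian with $n$ regular functions on it. We resolve its boundary by cycles of flags, in the manner of Bott--Samelson varieties and of Escobar's brick manifolds \cite{Es16}. Then we prove two facts. The pole orders of the $n$ functions become linear on the cones over alcoves of an affine arrangement of type $A$, and these cones are unimodular. A linear relation between the differentials of the functions gives an endomorphism of a $k$-dimensional space, and at infinity this endomorphism has to vanish. The period and the degeneration are obtained from known results on $G$ by familiar arguments. We include them since our polynomials are written in a chart different from the one in \cite{PSh17}.

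\medskip
Here is the plan of the paper. Section~\ref{section:LG} recalls the definitions. In Section~\ref{section:main} we write down the polynomials and state Theorem~\ref{theorem:main}, the precise form of Theorem~\ref{theorem:intro}. In Sections~\ref{section:cycles}--\ref{section:flags} we compactify the mirrors of the ambient varieties. The variety $Z$ is constructed in Section~\ref{section:proof}. Periods and degenerations are treated in Sections~\ref{section:periods} and~\ref{section:degenerations}, and singular fibers in Section~\ref{section:fibers}. In Section~\ref{section:discussion} we say what remains open.

\medskip
{\bf Notation and conventions.} We work over $\C$, and Fano varieties have positive dimension. We write $[a,b]$ for the set of integers from $a$ to $b$, and $\ct$ for the constant term. A complete flag $F$ consists of subspaces $F^a$ of dimension $a$. Simple normal crossing is abbreviated to snc. In local computations sections of line bundles are regarded as functions, defined up to units.

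\section{Toric Landau--Ginzburg models}\label{section:LG}

For a smooth Fano variety $Y$ and a curve class $\beta\ne0$, let $A_\beta(Y)=\langle\psi^{-K_Y\cdot\beta-2}[\mathrm{pt}]\rangle_\beta$ be the one-pointed genus zero descendant invariant of the class of a point. Put $A_0(Y)=1$ and
$$
I^Y(z)=\sum_\beta A_\beta(Y)\,z^{-K_Y\cdot\beta}.
$$
This series has no linear term.

\begin{definition}[{see \cite[Definition~2.1]{PSh17}}]
A Laurent polynomial $f$ in $\dim Y$ variables is a \emph{toric Landau--Ginzburg model} for $Y$ if the following holds.
\begin{description}
\item[Period condition] One has $\ct\exp(zf)=I^Y(z)$.
\item[Calabi--Yau condition] The torus is an open subset of a smooth variety with trivial canonical class, to which $f$ extends as a proper morphism to $\Aff^1$.
\item[Toric condition] The variety $Y$ degenerates to a toric variety whose fan polytope is the Newton polytope of $f$.
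\end{description}
\end{definition}

By a \emph{tame compactification} of $f$ (cf.~\cite{KKP17}) we mean a smooth projective variety $Z$ containing the torus as an open subset, such that $f$ extends to a morphism $Z\to\PP^1$ whose fiber $Z_\infty$ over infinity is a reduced snc divisor with $K_Z+Z_\infty\sim0$. Removing $Z_\infty$ gives the Calabi--Yau condition.

\section{Main theorem}\label{section:main}

To the ambient variety $G$ we attach a torus $T$ of dimension $\dim G$ with coordinates $t_p$, $p\in\Pi$, two finite sets $I$ and $C$, and for each $i\in I\sqcup C$ a Laurent polynomial $y_i$ on $T$ and a divisor class $H_i$ on $G$. Put $r=n-k$ and
\begin{align*}
\Pi&=\{(m,a)\mid 1\le a\le k,\ a\le m\le r+a-1\}&&\text{for }G=\Gr(k,n),\\
\Pi&=\{(m,a)\mid 1\le a\le m\le n-1\}&&\text{for }G=\Fl_n.
\end{align*}
We call $m$ the \emph{level} of $t_{m,a}$, and set $t_{m,a}=0$ for $(m,a)\notin\Pi$. In both cases put $I=[1,n-1]$ and
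$$
y_m=\sum_a t_{m,a}\quad(m\in I),\qquad \rho_m^a=t_{a,a}t_{a+1,a}\cdots t_{m-1,a}\quad(m\ge a).
$$
For $\Gr(k,n)$ let $C=\{n\}$, let every $H_i$ be the hyperplane class, and put
\begin{equation}\label{eq:paths}
y_n=\sum\frac1{t_{1,a_1}t_{2,a_2}\cdots t_{n-1,a_{n-1}}},
\end{equation}
where the sum is over the \emph{paths}, that is, the sequences with $a_1=1$, $a_{n-1}=k$, and $a_{m+1}-a_m\in\{0,1\}$. This form of the mirror potential goes back to Lusztig's coordinates, cf.~\cite{Sp19}. For $\Fl_n$ let $C$ consist of symbols $a^-$, $a\in[1,n-1]$, let $H_a=H_{a^-}$ be the $a$-th Pl\"ucker class, and put
\begin{equation}\label{eq:columns}
y_{a^-}=\sum_{m=a+1}^n\frac{\rho_m^{a+1}}{\rho_m^a}.
\end{equation}
For a product take the disjoint unions of these data. In all cases the classes $H_c$, $c\in C$, form the nef basis of the Picard group, and $-K_G=\sum_{i\in I\sqcup C}H_i$. For $c\in C$ and $i\in I$, the polynomial $y_c$ is homogeneous in the variables of level $i$, of degree $-1$ if $H_i=H_c$ and of degree $0$ otherwise.

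Let $Y\subset G$ be a smooth complete intersection of divisors of classes $L_1,\dots,L_l$, where $l\ge0$. Assume that $L_0=-K_G-\sum_{j\ge1}L_j$ is ample; for a Grassmannian this just means that $Y$ is Fano. Write $L_j=\sum_{c}d_{jc}H_c$. Since all $d_{0c}$ are positive, we can choose a partition
$$
I\sqcup C=E_0\sqcup\ldots\sqcup E_l,\qquad C\subset E_0,\qquad L_j=\sum_{i\in E_j}H_i.
$$
Let $\Pi_j\subset\Pi$ index the variables whose level lies in $E_j$, and let $S_j$ be the sum of these variables. Put
\begin{equation}\label{eq:f}
f=S_0+\sum_{c\in C}y_c\prod_{j=1}^lS_j^{d_{jc}}.
\end{equation}
For each $j\ge1$ this polynomial is invariant under simultaneous scaling of the variables from $\Pi_j$. So it is a Laurent polynomial on the torus $T_Y=T/(\C^*)^l$ of dimension $\dim Y$.

\begin{theorem}\label{theorem:main}
The polynomial $f$ on $T_Y$ has a tame compactification, and $f-\ct f$ is a toric Landau--Ginzburg model for $Y$.
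\end{theorem}

All the compactifications for a given $G$ will be produced from a single variety.

\begin{definition}\label{definition:good}
A \emph{good compactification} of $T$ is a smooth projective variety $X$ with a reduced snc divisor $D=\sum_{i\in I\sqcup C}D_i$ (the $D_i$ may be reducible) and an open embedding $T\subset X\setminus D$, subject to the following conditions.
\begin{itemize}
\item[(A)] One has $K_X+D\sim0$, and $y_i\in H^0(X,\OO(D_i))$ for all $i$.
\item[(B)] Let $u_i$ be local equations of $D_i$ at a point $P\in X$, so that the $u_i\,dy_i$ are local sections of $\Omega^1_X(\log D)$. Suppose that $\sum\gamma_iu_i\,dy_i$, where $\gamma_i\in\C$, vanishes in the fiber of this bundle at $P$. Put $\kappa_i=\gamma_iu_i(P)$.
\begin{itemize}
\item[(B1)] If $\kappa_i=0$ for all $i\in C$, then $\gamma_i\cdot(u_iy_i)(P)=0$ for all $i\in I$.
\item[(B2)] If $\kappa_i=0$ for all $i\in I\sqcup C$, then all $\gamma_i$ vanish.
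\end{itemize}
\item[(C)] The map $(t,s)\mapsto(t_{m,a}/s_m)$ extends to a morphism $T\times\Aff^I\to X$. The pull-back of $D_i$ is the reduced divisor $\{s_i=0\}$ for $i\in I$, and is zero for $i\in C$.
\end{itemize}
\end{definition}

\begin{proposition}\label{proposition:good}
A good compactification exists.
\end{proposition}

A product of good compactifications is good. Hence it suffices to consider $\Gr(k,n)$, which is done in Sections~\ref{section:cycles}--\ref{section:torus}, and $\Fl_n$, which is done in Section~\ref{section:flags}.

\section{Cycles of flags}\label{section:cycles}

Let $V=\C^k$, and let $\FF$ be the variety of complete flags in $V$. Let $R$ be the variety of triples $(F',F,v)$, where $F',F\in\FF$, $F'^{\,a-1}\subset F^a$ for all $a$, and $v\in F^1$. Given $F'$, one can choose $F^{k-1},\dots,F^1,v$ one after another. The space $F^a$ is a point of the line $\PP(F^{a+1}/F'^{\,a-1})$, which has a marked point $F'^{\,a}$. Thus $R$ is a line bundle over a tower of $\PP^1$-bundles over $\FF$, and the $k$ divisors $\{v=0\}$ and $\{F^a=F'^{\,a}\}$ form an snc divisor relative to $\FF$. The logarithmic tangent bundle of the above marked line is $(F^{a+1}/F^a)\otimes(F^{a+1}/F'^{\,a})^{-1}$. So the relative logarithmic tangent bundle of $R$ has determinant
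\begin{equation}\label{eq:det}
\bigotimes_a\det F'^{\,a}\otimes(\det F^a)^{-1}.
\end{equation}

Let $M$ be the scheme of sequences $(F_i,v_i)_{i\in\Z}$ such that
$$
(F_{i-1},F_i,v_i)\in R,\qquad F_{i+n}=F_i,\qquad v_{i+n}=(-1)^{k-1}v_i,
$$
and the vectors $v_i$ span $V$. Put $X_0=M/\GL(V)$. This is a closed subscheme of a product of flag bundles over the Grassmannian of $k$-dimensional quotients of $\C^n$, so it is projective. The $\GL(V)$-torsor $M\to X_0$ is Zariski locally trivial, and we keep the notation $V$, $F_i^a$, $v_i$ for the induced bundles and sections on $X_0$. Let $\bb_i\subset\End V$ be the subbundle of endomorphisms preserving $F_i$.

Put $\LL_i^a=F_i^a/F_{i-1}^{a-1}$. The vector $v_i$ and the inclusions of subspaces give maps
$$
\OO\xrightarrow{\ \delta_i^1\ }\LL_i^1\xrightarrow{\ \delta_i^2\ }\cdots\xrightarrow{\ \delta_i^k\ }\LL_i^k,
$$
whose zero loci are pulled back from the $k$ divisors on $R$. Let $\Delta$ be the sum of these $kn$ zero loci. The image of $v_i$ in $\LL_i^a$ is $x_i^a=\delta_i^1\cdots\delta_i^a$.

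\begin{lemma}\label{lemma:smooth}
The sum map $\bigoplus_{i=1}^n\bb_i\to\End V$ is surjective. The scheme $X_0$ is smooth, $\Delta$ is an snc divisor, and $K_{X_0}+\Delta\sim0$.
\end{lemma}

\begin{proof}
One has $v_i\otimes\theta\in\bb_i$ for any $\theta\in V^*$, and these endomorphisms span $\End V$. This gives the first assertion.

The scheme $M$ is open in the preimage of a product of $n$ diagonals under a map $R^n\to(\FF\times\FF)^n$. The group $\GL(V)^n$ acts on $R^n$ preserving all boundary strata. The vector field of an element $(\Xi_i)$ of its Lie algebra maps to $(\Xi_{i+1}-\Xi_i)$ in the normal space $\bigoplus\End V/\bb_i$ to the diagonals. The differences $\Xi_{i+1}-\Xi_i$ form an arbitrary collection with zero sum. By the first assertion, such collections cover the normal space. So all the strata are transversal to the diagonals, and $M$ is smooth with snc boundary. By adjunction, the determinant of its logarithmic tangent bundle is the product of the bundles \eqref{eq:det} for $(F',F)=(F_{i-1},F_i)$, $i\in[1,n]$. This product is equivariantly trivial, and so is $\det\End V$. Hence $K_{X_0}+\Delta\sim0$.
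\end{proof}

Outside $\Delta$ one has $F_i^a=\langle v_i,\dots,v_{i-a+1}\rangle$. Therefore $X^\circ=X_0\setminus\Delta$ is the open subset of the Grassmannian where any $k$ consecutive vectors are independent, and $X_0$ is irreducible. Let $\eta_i$ be the rational section of $V^*$ that vanishes on $F_{i-1}^{k-1}$ and satisfies $\eta_i(v_i)=1$. Put
\begin{equation}\label{eq:y}
y_i=\eta_i(v_{i+1})=\frac{\det(v_{i-k+1},\dots,v_{i-1},v_{i+1})}{\det(v_{i-k+1},\dots,v_{i-1},v_i)},\qquad i\in[1,n].
\end{equation}
These are the summands of the superpotential of \cite{MR20}. In Section~\ref{section:torus} we identify them with the polynomials of Section~\ref{section:main}.

For a local section $\xi$ of $\bb_i$ put $\psi_i(\xi)=\eta_i(\xi v_{i+1})$; thus $y_i=\psi_i(\mathrm{id})$. Local sections $\xi_i$ of $\bb_i$ with $\sum\xi_i=0$ can be written as $\xi_i=\Xi_{i+1}-\Xi_i$. By the proof of Lemma~\ref{lemma:smooth}, the collection $(\Xi_i)$ is tangent to $M$ and defines a logarithmic vector field $\partial_\xi$ on $X_0$. It moves $\eta_i$ by $\Xi_i$ and $v_{i+1}$ by $\Xi_{i+1}$, so
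\begin{equation}\label{eq:derivative}
\partial_\xi y_i=\psi_i(\xi_i).
\end{equation}

\begin{lemma}\label{lemma:poles}
The fractional ideal $\psi_i(\bb_i)$ is locally generated by the functions
$$
\mu_i^a=x_{i+1}^a/x_i^a,\qquad a\in[1,k].
$$
\end{lemma}

\begin{proof}
The functional $\eta_i$ induces a functional on $\LL_i^a$ with value $1$ on $x_i^a$. Hence $\eta_i(F_i^a)=(x_i^a)^{-1}\OO$. By the definition of $\delta_{i+1}^{a+1}$ there are inclusions of sheaves
$$
x_{i+1}^aF_{i+1}^a\subset x_{i+1}^{a+1}F_{i+1}^{a+1}+x_{i+1}^aF_i^a.
$$
Starting from $v_{i+1}\in x_{i+1}^1F_{i+1}^1$ and ending with $F_{i+1}^k=F_i^k$, we get $v_{i+1}\in\sum_ax_{i+1}^aF_i^a$. The latter sheaf is preserved by $\bb_i$, so $\psi_i(\bb_i)\subset\sum_a\mu_i^a\OO$.

Conversely, take a local section $e$ of $F_i^a$ generating $\LL_i^a$, and a local section $\theta$ of $V^*$ that vanishes on $F_i^{a-1}$ and generates the dual of $\LL_{i+1}^a$. Then $e\otimes\theta\in\bb_i$, and $\psi_i(e\otimes\theta)=\theta(v_{i+1})\eta_i(e)$ equals $\mu_i^a$ up to a unit.
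\end{proof}

Let $\JJ_i$ be the fractional ideal generated by $1,\mu_i^1,\dots,\mu_i^k$. It contains $y_i$.

\section{Alcoves}\label{section:alcoves}

We use the following standard facts, see \cite[Chapter~II]{KKMS73}. Consider the orthant whose coordinates are the orders of the $kn$ sections $\delta_i^a$. Let $\Sigma$ be the fan of those faces that correspond to collections of sections with a common zero. A subdivision of $\Sigma$ into unimodular cones defines a proper birational morphism $X\to X_0$, which is locally a smooth base change of a toric one. The variety $X$ is smooth, and the complement $D$ of $X^\circ$ in it is an snc divisor. The bundle $\Omega^1_X(\log D)$ is the pull-back of $\Omega^1_{X_0}(\log\Delta)$; in particular, $K_X+D\sim0$. The morphism is projective if the subdivision is made in several steps, each passing to the domains of linearity of a rational piecewise linear function that is convex on every cone.

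For a point $\ell\in|\Sigma|$ let $\ell_i^a$ be the corresponding order of $x_i^a$, and put $\ell_i^0=0$. These are lattice coordinates, periodic in $i$, and the orthant is given by $\ell_i^{a-1}\le\ell_i^a$. The pole order of $\JJ_i$ is
$$
p_i(\ell)=\max_{a\in[0,k]}(\ell_i^a-\ell_{i+1}^a)\ge0.
$$

\begin{lemma}\label{lemma:alcoves}
The fan $\Sigma$ has a projective unimodular subdivision such that all $p_i$ are linear on its cones, and $\sum p_i=1$ on the primitive generators of its rays.
\end{lemma}

\begin{proof}
First we check that $\sum p_i>0$ on $|\Sigma|\setminus\{0\}$. If all $p_i(\ell)$ vanish, then by periodicity $\ell_i^a$ does not depend on $i$. If moreover $\ell\neq0$, then for some $a$ the sections $\delta_1^a,\dots,\delta_n^a$ have a common zero. At this point all $v_i$ lie in one subspace of dimension $a-1$, which is impossible.

Introduce additional periodic variables $h_i$, and put $|h|=h_1+\ldots+h_n$. For $i\in\Z$ define
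$$
\tau_1=0,\qquad\tau_{i+1}=\tau_i+h_i,\qquad z_i^a=\ell_i^a+\tau_i.
$$
Then $z_{i+n}^a=z_i^a+|h|$. The form $|h|$ and the forms $z_i^a$ with $i\in[1,n]$ and $a\in[0,k]$, except for $z_1^0=0$, are coordinates on the lattice of pairs $(\ell,h)$. The cone of pairs such that $\ell$ lies in the orthant and $h_i\ge p_i(\ell)$ is given by
\begin{equation}\label{eq:order}
z_i^{a-1}\le z_i^a,\qquad z_i^a\le z_{i+1}^a.
\end{equation}
The graph $\Gamma$ of the map $(p_i)$ over $|\Sigma|$ is a union of faces of this cone. By the previous paragraph, it is the cone over its slice $\{|h|=1\}$, and this slice is compact.

Consider all hyperplanes $z_i^a=z_j^b$ with $i,j\in\Z$. On the affine space $\{|h|=1\}$ they form the affine arrangement of type $A$: each of them says that a coordinate, or a difference of two coordinates, is a given integer. An alcove of this arrangement is obtained by fixing the integer parts of the coordinates and the order of their fractional parts. So it is a unimodular lattice simplex, cf.~\cite{LP07}. The walls of \eqref{eq:order} belong to the arrangement. Hence $\Gamma$ is subdivided into finitely many unimodular cones generated by lattice points with $|h|=1$. The projection $\Gamma\to|\Sigma|$ is bijective, and is bijective on lattice points as well. The images of these cones form the required subdivision.

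It remains to check projectivity. One obtains our subdivision by taking first the domains of linearity of $\sum p_i$, and then those of $\sum|z_i^a-z_j^b|$. Here $h_i=p_i(\ell)$, and the sum is over the finitely many hyperplanes that meet the compact slice.
\end{proof}

Let $(X,D)$ be given by Lemma~\ref{lemma:alcoves}. On the generator of each ray exactly one $p_i$ is non-zero, and it equals $1$. Thus $D=\sum D_i$, where $\JJ_i\OO_X=\OO(D_i)$. This gives condition~(A). The next lemma gives condition~(B); we use its notation.

\begin{lemma}\label{lemma:relation}
Suppose that $\sum\gamma_iu_i\,dy_i$ vanishes in the fiber of $\Omega_X^1(\log D)$ at $P$. If at least one $\kappa_i$ vanishes, then $\gamma_i\cdot(u_iy_i)(P)=0$ for all $i\in[1,n]$. If all $\kappa_i$ vanish, then so do all $\gamma_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:poles}, the formula $(\xi_i)\mapsto\sum\gamma_i\cdot(u_i\psi_i(\xi_i))(P)$ defines a linear functional on the fiber of $\bigoplus\bb_i$ at $P$. By \eqref{eq:derivative}, it vanishes on the kernel of the surjection onto $\End V$. So there is an endomorphism $\varphi$ of the fiber of $V$ at $P$ such that
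\begin{equation}\label{eq:phi}
\tr(\varphi\xi)=\gamma_i\cdot(u_i\psi_i(\xi))(P)\qquad\text{for all $i$ and all }\xi\in\bb_i.
\end{equation}
Take $\xi=v_i\otimes\theta$. Since $\psi_i(\xi)=\theta(v_{i+1})$ and $\theta$ is arbitrary, we obtain
\begin{equation}\label{eq:shift}
\varphi v_i=\kappa_iv_{i+1}.
\end{equation}
The vectors $v_i$ span $V$, so $\varphi^n=(-1)^{k-1}\kappa_1\cdots\kappa_n$. If some $\kappa_i$ vanishes, then $\varphi$ is nilpotent, and \eqref{eq:phi} for $\xi=\mathrm{id}$ gives the first assertion.

If all $\kappa_i$ vanish, then $\varphi=0$. By \eqref{eq:phi} and Lemma~\ref{lemma:poles}, the functions $\gamma_iu_i\mu_i^a$ vanish at $P$, as does $\gamma_iu_i$. But one of the functions $u_i,u_i\mu_i^1,\dots,u_i\mu_i^k$ is a unit at $P$. Hence $\gamma_i=0$.
\end{proof}

\section{The torus}\label{section:torus}

Now we embed $T$ into $X^\circ$ and check condition~(C). Fix a basis $b_1,\dots,b_k$ of $V$. For $m\in[1,n]$ put $w_m^{k+1}=b_m$ if $m\le k$ and $w_m^{k+1}=0$ otherwise. For $a\in[1,k]$ define
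\begin{equation}\label{eq:recursion}
w_m^a=w_m^{a+1}+t_{m-1,a}w_{m-1}^a,\qquad v_m=w_m^1.
\end{equation}
The first two of the following properties hold by induction, and the third one holds because $t_{r+a-1,c}=0$ for $c<a$.
\begin{itemize}
\item[(i)] The vector $w_m^{a+1}$ equals $v_m-(t_{m-1,1}+\ldots+t_{m-1,a})v_{m-1}$ plus a combination of those vectors among $v_{m-2},\dots,v_{m-a}$ that have positive indices.
\item[(ii)] One has $w_a^a=b_a$, and $w_m^a\in\rho_m^ab_a+\langle b_{a+1},\dots,b_k\rangle$ for $m\ge a$.
\item[(iii)] One has $v_{r+a}=w_{r+a}^a$. Hence $\langle v_{r+a},\dots,v_n\rangle=\langle b_a,\dots,b_k\rangle$.
\end{itemize}

\begin{lemma}\label{lemma:torus}
Formulas \eqref{eq:recursion} define an open embedding $T\subset X^\circ$. The functions \eqref{eq:y} restrict to the polynomials $y_i$ of Section~\ref{section:main}.
\end{lemma}

\begin{proof}
For $a\in[0,k]$ and $m\in[a,r+a]$ put
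$$
\Theta_m^a=\det(v_{m-a+1},\dots,v_m,v_{r+a+1},\dots,v_n).
$$
By (i), we can replace $v_{m-a+c}$ with $w_{m-a+c}^c$ for $c\in[1,a]$. By (ii) and (iii), the matrix becomes triangular, so
$$
\Theta_m^a=\prod_{c\le a}\rho_{m-a+c}^c\prod_{c>a}\rho_{r+c}^c.
$$
This is a non-zero monomial. The minors $\Theta_m^k$ and $\Theta_a^a$ include all minors of $k$ cyclically consecutive vectors, so $T$ maps to $X^\circ$. The ratios $\Theta_m^a/\Theta_{m-1}^{a-1}=\rho_m^a/\rho_{r+a}^a$ determine $t$. An injective morphism of smooth varieties of the same dimension is an open embedding.

Let $m\le n-1$ and $a=\min(m,k)$. If $m\ge k$, then $w_{m+1}^{a+1}=0$. If $m<k$, then $w_{m+1}^{a+1}=b_{m+1}$ lies in $\langle v_{m+1-k},\dots,v_0\rangle$ by (iii). In both cases $\eta_m(w_{m+1}^{a+1})=0$, and (i) gives $\eta_m(v_{m+1})=\sum_ct_{m,c}$.

To find $\eta_n(v_1)$, start with $v_1=w_1^1$ and apply the identity $w_m^a=t_{m,a}^{-1}(w_{m+1}^a-w_{m+1}^{a+1})$ as long as $(m,a)\in\Pi$. The process ends at the vectors $w_{r+a}^a=v_{r+a}$ and at zero vectors. The resulting coefficient of $v_n$ is the sum \eqref{eq:paths} multiplied by $(-1)^{k-1}$. This sign cancels the one in $v_{n+1}=(-1)^{k-1}v_1$.
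\end{proof}

\begin{lemma}\label{lemma:C}
The pair $(X,D)$ satisfies condition~\textup{(C)}.
\end{lemma}

\begin{proof}
Put $\lambda_m=s_m\cdots s_{n-1}$, and $\lambda_J=\prod_{m\in J}\lambda_m$ for $J\subset[1,n]$. Up to a change of basis, dividing each $t_{m,a}$ by $s_m$ multiplies each $v_m$ by $\lambda_m$. Write the vectors $\lambda_mv_m$ in the basis formed by those with $m\in J_0=[r+1,n]$. Then they are regular on $T\times\Aff^I$ and span $V$ everywhere.

Let $A\subset[1,n]$ be a cyclic interval with at most $k$ elements. The coordinates of $\bigwedge_{m\in A}\lambda_mv_m$ that are not identically zero are among the functions
$$
\pm\frac{\lambda_J\det(v_m)_{m\in J}}{\lambda_{J_0}\det(v_m)_{m\in J_0}},\qquad A\subset J\subset A\cup J_0,\quad|J|=k.
$$
Let $J(A)$ be obtained from $A$ by adding the $k-|A|$ largest elements of its complement. Then $\lambda_{J(A)}$ divides all these $\lambda_J$. The minor for $J(A)$ is one of the $\Theta_m^a$, so it does not vanish on $T$. Hence the above wedge product is $\lambda_{J(A)}/\lambda_{J_0}$ times a nowhere vanishing polyvector. Thus all flags extend, and we get a morphism $T\times\Aff^I\to X_0$. Comparing the intervals $[m-a+1,m]$ and $[m-a+1,m-1]$, we see that up to a unit
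$$
x_m^a=\lambda_m/\lambda_{\nu(m,a)},\qquad\nu(m,a)=\max\big(m,\,r+\min(m,a)\big)
$$
for $m\in[1,n]$ and $a\in[1,k]$. Put also $\nu(m,0)=m$ and $\nu(m+n,a)=\nu(m,a)+n$.

Give arbitrary orders $h_i\ge0$ to the $s_i$, and put $h_n=0$. For the resulting point $\ell\in|\Sigma|$ the pair $(\ell,h)$ has $z_m^a=\tau_{\nu(m,a)}$. Since $\nu$ is non-decreasing in $m$, one has $p_i(\ell)\le h_i$. This is an equality: it is clear for $i=n$, and for $i<n$ one has $\nu(i,a)=\nu(i+1,a)$ whenever $(i,a)\in\Pi$. Moreover, no difference $\tau_\nu-\tau_{\nu'}$ changes its sign as $h$ varies. So all the points $\ell$ lie in one cone of the subdivision, and the morphism lifts to $X$. The equalities $p_i(\ell)=h_i$ give the pull-backs of the $D_i$.
\end{proof}

\section{Complete flags}\label{section:flags}

In this section $G=\Fl_n$, the space $V$ has a basis $b_1,\dots,b_n$, and $V_m=\langle b_1,\dots,b_m\rangle$. Let $B_0$ be the Bott--Samelson variety of sequences $F_1,\dots,F_n$, where $F_m$ is a complete flag in $V_m$ and $F_{m-1}^{a-1}\subset F_m^a$. Let $\pi\colon B_0\to\FF$ be given by $F_n$. As in Section~\ref{section:cycles}, this variety is a tower of $\PP^1$-bundles. It carries line bundles $\LL_m^a$, $a\in[1,m]$, and maps $\delta_m^a$, $a\in[2,m]$, whose zeros form an snc divisor. By \eqref{eq:det}, its logarithmic anticanonical bundle is $\pi^*\Lambda$, where $\Lambda=\bigotimes_a(\det F^a)^{-1}$. Recall that $\Lambda^{2}$ is the anticanonical bundle of $\FF$.

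Let $\eta_m$ be the $m$-th coordinate on $V$. Let $v_m$ be the rational section of $F_m^1$ with $\eta_m(v_m)=1$, and let $x_m^a$ be its image in $\LL_m^a$. Thus $x_m^m=1$ and $x_m^a=\delta_m^ax_m^{a-1}$. Put $y_m=\eta_m(v_{m+1})$. As in Lemma~\ref{lemma:poles},
$$
\eta_m(F_m^a)=(x_m^a)^{-1}\OO,\qquad v_{m+1}\in V_{m+1}\otimes\OO+\sum_{a\le m}x_{m+1}^aF_m^a.
$$
So $y_m$ lies in the fractional ideal $\JJ_m$ generated by $\mu_m^a=x_{m+1}^a/x_m^a$, $a\in[1,m]$; note that $1=\delta_{m+1}^{m+1}\mu_m^m\in\JJ_m$. The endomorphism $e\otimes\theta$ from the proof of Lemma~\ref{lemma:poles} preserves $F_m$ and has image in $V_m$. Letting it act on $F_{m+1},\dots,F_n$ only, we get a logarithmic vector field. The derivative of $y_m$ along it is $\mu_m^a$ up to a unit, and the derivatives of all other $y_i$ vanish.

Define $\ell_m^a$, $p_m$, $h_m$, $\tau_m$, and $z_m^a$ as in Section~\ref{section:alcoves}, now without periodicity and with $a\in[1,m]$. Since $z_m^m=\tau_m$, the forms $z_m^a$ other than $z_1^1=0$ are lattice coordinates. The inequalities \eqref{eq:order} put them between $0$ and $z_n^n=\sum h_m$. Thus the hyperplanes $z_i^a=z_j^b$ cut the cone \eqref{eq:order} into unimodular cones generated by points with $\sum h_m=1$. As in Lemma~\ref{lemma:alcoves}, we get a smooth projective modification $B^+\to B_0$ with snc boundary $\sum D_m$, such that $\JJ_m\OO_{B^+}=\OO(D_m)$. The above vector fields show that the logarithmic forms $u_m\,dy_m$ are linearly independent at every point of $B^+$.

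The upper triangular group acts on $B_0$ preserving each boundary component, so it acts on $B^+$. For an upper triangular matrix $\xi$ the corresponding vector field satisfies
\begin{equation}\label{eq:Borel}
\partial_\xi y_m=(\xi_{m,m}-\xi_{m+1,m+1})y_m+\xi_{m,m+1}.
\end{equation}
Let $B^-$ be constructed in the same way from the basis $b_n,\dots,b_1$. It is acted on by the lower triangular group. We denote its functions by $y_{a^-}$; namely, $y_{a^-}$ is the $(a+1)$-th coordinate of the vector in $F^a\cap(b_a+\langle b_{a+1},\dots,b_n\rangle)$.

\begin{lemma}
The variety $X=B^+\times_\FF B^-$, with the boundary pulled back from the two factors, is a good compactification.
\end{lemma}

\begin{proof}
Upper and lower triangular matrices span $\End V$. So the maps from any strata of $B^+$ and $B^-$ to $\FF$ are transversal, and $X$ is smooth with snc boundary $D$. Its dense subset $X\setminus D$ is open in $\FF$. Adjunction gives $K_X+D\sim0$, and (A) follows.

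Consider a relation as in (B). It means that at $P$ one has $\sum_{I}\gamma_iu_i\,dy_i=\pi^*\varphi$ on $B^+$ and $\sum_C\gamma_iu_i\,dy_i=-\pi^*\varphi$ on $B^-$, for some cotangent vector $\varphi$ to $\FF$. By means of the trace form, $\varphi$ is a nilpotent matrix. Suppose that $\kappa_i=0$ for $i\in C$. By the analog of \eqref{eq:Borel} for $B^-$, the matrix $\varphi$ is orthogonal to all strictly lower triangular matrices. So it is lower triangular, and being nilpotent it has zero diagonal. Now \eqref{eq:Borel} for diagonal $\xi$ gives (B1). If all $\kappa_i$ vanish, then $\varphi$ is also orthogonal to the strictly upper triangular matrices, so $\varphi=0$. Then (B2) follows from the linear independence on $B^+$ and $B^-$.

To embed $T$, use \eqref{eq:recursion} with $k=n$ and the set $\Pi$ for $\Fl_n$, and put $F_m^a=\langle v_m,\dots,v_{m-a+1}\rangle$. Properties (i) and (ii) still hold. By induction $w_m^a\in b_m+V_{m-1}$, so that $\eta_m(v_{m+1})=\sum_at_{m,a}$. Next, $w_n^a\in F_n^a$, and for $m>a$
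$$
\frac{\eta_{a+1}(w_m^a)}{\rho_m^a}=\frac{\rho_m^{a+1}}{\rho_m^a}+\frac{\eta_{a+1}(w_{m-1}^a)}{\rho_{m-1}^a}.
$$
Summing over $m$ gives \eqref{eq:columns}. The minor of $v_{m-a+1},\dots,v_m$ in the first $a$ coordinates is the monomial $\prod_{c\le a}\rho_{m-a+c}^c$. These minors determine $t$, and those with $m=n$ show that $F_n$ lies in the open cell of $B^-$. So $T$ is open in $X\setminus D$.

Dividing each $t_{m,a}$ by $s_m$ multiplies $\eta_c(v_m)$ by $\lambda_m/\lambda_c$. After this the above minor divides, on $T\times\Aff^I$, all other minors of the same vectors. So the flags extend to $T\times\Aff^I$, the flag $F_n$ stays in the open cell of $B^-$, and $x_m^a=\lambda_m/\lambda_a$ up to a unit. For orders $h_m$ of the $s_m$ this gives $z_m^a=\tau_a$ and $p_m(\ell)=h_m$. Condition (C) follows as in Lemma~\ref{lemma:C}.
\end{proof}

This completes the proof of Proposition~\ref{proposition:good}.

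\section{Calabi--Yau compactifications}\label{section:proof}

In this section we prove the first assertion of Theorem~\ref{theorem:main}. Let $(X,D)$ be a good compactification, and put $W_j=\sum_{i\in E_j}y_i$ for $j\in[0,l]$.

\begin{lemma}\label{lemma:merge}
There is a composition $\widetilde X\to X$ of blow ups of boundary strata of codimension two such that the reduced boundary of $\widetilde X$ is $\widetilde D=\widetilde D_0+\ldots+\widetilde D_l$, where $\OO(\widetilde D_j)$ is the sum of the pull-backs of the fractional ideals $\OO(D_i)$, $i\in E_j$.
\end{lemma}

\begin{proof}
It is enough to merge two summands $D'$ and $D''$ of the boundary into one. The \emph{type} of a boundary component is the pair of its multiplicities in the pull-backs of $D'$ and $D''$. If a component of type $(1,0)$ meets a component of type $(0,1)$, blow up their intersection. The exceptional components have type $(1,1)$ and do not occur in the pull-backs of the other summands. The number of meeting pairs of this kind drops. When no such pairs are left, near each point one of the two pull-backs contains the other. So the sum of the two fractional ideals corresponds to their reduced union.
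\end{proof}

These blow ups do not change the logarithmic cotangent bundle, so $K_{\widetilde X}+\widetilde D\sim0$. Let $U_j$ be a local equation of $\widetilde D_j$. The functions $U_j/u_i$, $i\in E_j$, are regular, and at each point one of them is a unit. Consider the regular functions
$$
g_0=U_0W_0,\qquad g_j=U_j(W_j-1),\quad j\in[1,l].
$$
Let $X_Y\subset\widetilde X$ be the subscheme given by $g_1=\ldots=g_l=0$.

\begin{lemma}\label{lemma:transversal}
At any point $P\in X_Y$ the functions $g_1,\dots,g_l$ and the equations of the components of $\widetilde D$ through $P$ form a part of a system of local coordinates. If $U_0(P)=g_0(P)=0$, this remains true after adding $g_0$.
\end{lemma}

\begin{proof}
It suffices to show that the differentials of the $g_j$ in question are independent in the fiber of $\Omega^1(\log\widetilde D)$ at $P$. One has $dg_j=U_j\,dW_j+g_j\,dU_j/U_j$, and the last term vanishes in this fiber. So a relation has the form $\sum_{j=0}^l\alpha_jU_j\,dW_j=0$, where $\alpha_0U_0(P)=0$. It gives a relation as in (B) at the image of $P$ in $X$, with
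$$
\gamma_i=\alpha_j\cdot(U_j/u_i)(P),\qquad\kappa_i=\alpha_jU_j(P)\qquad\text{for }i\in E_j.
$$
Since $C\subset E_0$, condition (B1) applies. For $j\ge1$ and $i\in E_j$ it gives $\alpha_j\cdot(U_jy_i)(P)=0$. Summing over $i\in E_j$ and using $g_j(P)=0$, we get
$$
\alpha_jU_j(P)=\alpha_j\cdot(U_jW_j)(P)=0.
$$
Thus all $\kappa_i$ vanish. By (B2) all $\gamma_i$ vanish, and hence all $\alpha_j$ do.
\end{proof}

\begin{proposition}\label{proposition:tame}
The polynomial $f$ has a tame compactification.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:transversal}, the scheme $X_Y$ is smooth of codimension $l$, and $D_\infty=\widetilde D_0|_{X_Y}$ is a reduced snc divisor. Since $X_Y$ is cut out by sections of $\OO(\widetilde D_1),\dots,\OO(\widetilde D_l)$, adjunction gives $K_{X_Y}+D_\infty\sim0$. The function $W_0$ is regular outside $D_\infty$. Near a point of $D_\infty$ it has the form
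\begin{equation}\label{eq:local}
g/(e_1\cdots e_q),
\end{equation}
where the $e_i$ are equations of the components of $D_\infty$, and $g$ is either a unit or one more local coordinate.

We remove the base locus as in \cite{Prz17}. Blow up the intersection of the zero divisor of $W_0$ with one component of $D_\infty$, say $\{g=e_1=0\}$, and replace $D_\infty$ by its proper transform. In the chart $g=g'e_1$ the function is $g'/(e_2\cdots e_q)$. In the chart $e_1=e_1'g$ it is $1/(e_1'e_2\cdots e_q)$. Thus $D_\infty$ remains an anticanonical snc divisor, the form \eqref{eq:local} is preserved, and the chosen component no longer meets the zero divisor. After doing this for all components, we get a smooth projective scheme $Z'$, on which $W_0$ is a morphism to $\PP^1$ with reduced anticanonical snc fiber over infinity. The subset $X_Y\setminus D_\infty$ is not changed.

It remains to embed $T_Y$. In condition (C), set $s_i=1$ for $i\in E_0\cap I$, and $s_i=\sigma_j$ for $i\in E_j$, $j\ge1$. We get a morphism $T\times\Aff^l\to X$. The two components whose intersection is blown up at any step of Lemma~\ref{lemma:merge} belong to the same group $E_j$. So their equations pull back to powers of the same $\sigma_j$, or to units. Hence the ideal of the center becomes invertible, and the morphism lifts to $\widetilde X$. Up to units, $U_0$ pulls back to $1$, and for $j\ge1$ the functions $U_j$ and $g_j$ pull back to $\sigma_j$ and $S_j(t)-\sigma_j$. Putting $\sigma_j=S_j(t)$, we obtain a morphism $T\to X_Y\setminus D_\infty$. Where all $S_j$, $j\ge1$, are non-zero, it divides the variables from $\Pi_j$ by $S_j$. So it descends to a birational morphism $\iota$ from $T_Y$ to a connected component $Z$ of $Z'$, and $\iota^*W_0=f$.

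Let $\omega$ be a top degree form on $Z$ with divisor $-Z_\infty$. It has at most a simple pole along any divisor on any birational model. Thus $\iota^*\omega$ is a non-zero regular form on $T_Y$ with at most simple poles along the boundary of a smooth toric compactification. Such a form is invariant, so it has no zeros. Hence $\iota$ is \'etale. Being birational, it is an open embedding.
\end{proof}

\section{Periods}\label{section:periods}

For an effective curve class $\beta$ on $G$ put $\beta_c=H_c\cdot\beta$, $|\beta|=\sum_{c\in C}\beta_c$, and $y^{(\beta)}=\prod_{c\in C}y_c^{\beta_c}/\beta_c!$. The next lemma restates known results in our coordinates.

\begin{lemma}\label{lemma:ambient}
One has $A_\beta(G)=\ct\big(y^{(\beta)}\exp\sum_{p\in\Pi}t_p\big)$.
\end{lemma}

\begin{proof}
Both sides are multiplicative for products; for the left hand side this is the product formula for $J$-functions, see \cite{CCGK16}. For $\Fl_n$, the polynomial $\sum t_p+\sum q_ay_{a^-}$ is Givental's potential. The constant term of its exponential and the series $\sum A_\beta q^\beta$ coincide, since both are the power series solution of the quantum Toda system with constant term $1$; see \cite{Gi97}, \cite{Ki99}, and \cite[\S5]{BCFKS00}.

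For $\Gr(k,n)$, consider the quiver with vertex set $\Pi$ and arrows from $(m,a)$ to $(m+1,a)$ and $(m+1,a+1)$. Add an arrow entering $(1,1)$ and an arrow leaving $(n-1,k)$. The formula conjectured in \cite[Conjecture~5.2.3]{BCFKS98} and proved in \cite{MR20} reads
$$
A_d(G)=\sum\prod_e\frac1{N_e!}.
$$
Here the sum is over all non-negative integer flows $(N_e)$ on the arrows that equal $d$ on the two additional ones. Let $N_p$ be the flow through a vertex $p$. The number of ordered $d$-tuples of paths adding up to a given flow is a product of multinomial coefficients, one for each vertex, and equals $d!\prod_pN_p!/\prod_eN_e!$. Each such tuple contributes $1/(d!\prod_pN_p!)$ to $\ct(y_n^d\exp(\sum t_p))/d!$. The assertion follows.
\end{proof}

\begin{proposition}\label{proposition:period}
The polynomial $f-\ct f$ satisfies the period condition.
\end{proposition}

\begin{proof}
The polynomial $y^{(\beta)}$ is homogeneous of degree $-L_j\cdot\beta$ in the variables from $\Pi_j$ for $j\ge1$, and of degree $-e$ in those from $\Pi_0$, where $e=L_0\cdot\beta-|\beta|$. So Lemma~\ref{lemma:ambient} gives
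$$
A_\beta(G)=\ct\Big(y^{(\beta)}\,\frac{S_0^e}{e!}\prod_{j=1}^l\frac{S_j^{L_j\cdot\beta}}{(L_j\cdot\beta)!}\Big).
$$
Therefore
$$
\ct\exp(zf)=\sum_\beta z^{|\beta|}\ct\Big(y^{(\beta)}\exp(zS_0)\prod_{j=1}^lS_j^{L_j\cdot\beta}\Big)=\sum_\beta z^{L_0\cdot\beta}A_\beta(G)\prod_{j=1}^l(L_j\cdot\beta)!.
$$
The classes $L_j$ are nef, and $L_0$ is ample. In this situation the Quantum Lefschetz Theorem (\cite{CG07}, see also \cite[\S D]{CCGK16}) says that the right hand side equals $\exp(\alpha z)I^Y(z)$ for a constant $\alpha$. Comparing linear terms gives $\alpha=\ct f$.
\end{proof}

\section{Toric degenerations}\label{section:degenerations}

For a class $H=\sum h_cH_c$ with $h_c\ge0$ put
$$
Q_H=\{x\in\R_{\ge0}^\Pi\mid\langle x,w\rangle\ge-h_c\text{ for all $c\in C$ and all exponents $w$ of $y_c$}\}.
$$
For a Grassmannian this is a multiple of the chain polytope of the poset $[1,k]\times[1,r]$. For $\Fl_n$ it is the Gelfand--Tsetlin polytope, with entries $h_{1^-}+\ldots+h_{(a-1)^-}+\sum_{a\le i<m}x_{i,a}$. So $Q_H$ is always a lattice polytope. We use the following known fact, see \cite{FFL17,CHM22} for Grassmannians and \cite{GL96,KM05} for flags. There is a flat projective family over $\Aff^1$, equipped with line bundles $H_c$, whose fibers over non-zero points are isomorphic to $G$. Its zero fiber is a normal toric variety $G_0$, on which $H$ is the nef class with polytope $Q_H$; this class is ample if all $h_c$ are positive.

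As in \cite{ILP13} and \cite{DH16}, we degenerate the equations of $Y$ to binomials.

\begin{proposition}\label{proposition:degeneration}
The Newton polytope of $f$ is reflexive, and $Y$ degenerates to the toric Fano variety with this fan polytope.
\end{proposition}

\begin{proof}
Let $\one_j\in\Z^\Pi$ be the indicator vector of $\Pi_j$. For $j\ge1$ and an exponent $w$ of $y_c$ one has $\langle\one_j,w\rangle=-d_{jc}$. Thus $0$ and $\one_j$ lie in $Q_{L_j}$. Let $Y_0\subset G_0$ be the zero scheme of the corresponding binomial sections $\chi^{\one_j}-\chi^0$ of $L_j$, $j\in[1,l]$. Let $\varpi$ be the projection of $\R^\Pi$ along $\one_1,\dots,\one_l$.

Call $x$ \emph{reduced} if its smallest coordinate in $\Pi_j$ is zero for each $j\ge1$. Each fiber of $\varpi$ contains a unique reduced point. It is integral if the fiber contains an integral point, and it lies in $Q_H$ if the fiber meets $Q_H$. Let $H=NL_0$ with $N\gg0$. A point $x$ lies in $Q_{H-L_j}$ if and only if $x\ge0$ and $x+\one_j\in Q_H$. So the degree $H$ part of the ideal generated by the binomials is spanned by all differences $\chi^{x+\one_j}-\chi^x$ with both exponents in $Q_H$. The quotient by it has a basis indexed by the reduced lattice points of $Q_H$, that is, by the lattice points of $\varpi(Q_H)$. Hence $Y_0$ is, as a scheme, the normal toric variety of the lattice polytope $\nabla=\varpi(Q_{L_0})$.

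By the vanishing of higher cohomology, the sections of $L_j$ on the fibers form a vector bundle over $\Aff^1$. Choose a section of it that gives the binomial at $0$ and the equation of $Y$ at $1$. In the fibers over $0$ and $1$, which are Cohen--Macaulay, these $l$ equations define subschemes of codimension $l$. So they define a flat family over a neighborhood of $\{0,1\}$, and $Y$ degenerates to $Y_0$.

The condition that the reduced point in the fiber of $x$ lies in $Q_{L_0}$ says that $x_p\ge0$ for $p\in\Pi_0$, and that
$$
\langle x,w\rangle+\sum_{j\ge1}d_{jc}\min_{p\in\Pi_j}x_p\ge-d_{0c}
$$
for all exponents $w$ of $y_c$. The latter means that $\langle x,w'\rangle\ge-d_{0c}$ for all exponents $w'$ of $y_c\prod_{j\ge1}S_j^{d_{jc}}$. For them $\langle\one_0,w'\rangle=1-d_{0c}$. There are no cancellations in \eqref{eq:f}, so $\nabla-\varpi(\one_0)$ is given by the inequalities $\langle\,\cdot\,,w\rangle\ge-1$, where $w$ runs over the exponents of $f$. In other words, it is the polar dual of the Newton polytope of $f$. Since both are lattice polytopes, the assertion follows.
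\end{proof}

The origin is an interior point of the Newton polytope, so subtracting a constant from $f$ does not change this polytope. Thus Propositions~\ref{proposition:tame}, \ref{proposition:period}, and~\ref{proposition:degeneration} prove Theorems~\ref{theorem:main} and~\ref{theorem:intro}.

\section{Singular fibers}\label{section:fibers}

In this section $G=\Gr(k,n)$ and $d_j=|E_j|$, so that $d_1,\dots,d_l$ are the degrees of the equations of $Y$ and $d_0=n-\sum_{j\ge1}d_j$. Rescaling the vectors $v_m$, one can multiply the functions $y_i$ by arbitrary constants with product $1$. So the open subset $\{W_1\cdots W_l\ne0\}$ of $X^\circ$ is isomorphic to $(X_Y\cap X^\circ)\times(\C^*)^l$. By Lemma~\ref{lemma:transversal} the set $X_Y\cap X^\circ$ is dense in $X_Y$. Hence $X_Y$ is irreducible, and $Z=Z'$.

For $k=1$ the following result is due to Przyjalkowski \cite{Prz25}. For the relation between the critical points in $X^\circ$ and the cyclic shift, cf.~\cite{Ka19}.

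\begin{theorem}\label{theorem:nodes}
All singular points of the fibers of $f\colon Z\to\PP^1$ over $\C^*$ are ordinary double points. They are in bijection with the $k$-element sets $\{\zeta_1,\dots,\zeta_k\}\subset\C$ such that $\sigma=\sum\zeta_a\ne0$ and
\begin{equation}\label{eq:nodes}
\zeta_a^n=(-1)^{k-1}\sigma^{n-d_0}\prod_{j=1}^ld_j^{d_j},\qquad a\in[1,k].
\end{equation}
The point corresponding to such a set lies over $d_0\sigma$.
\end{theorem}

\begin{proof}
At the points of $Z\setminus Z_\infty$ lying over $\widetilde D_0$ the function $W_0$ is a local coordinate, by the proof of Proposition~\ref{proposition:tame}. A critical point $P\in X_Y\setminus\widetilde D_0$ gives a relation as in the proof of Lemma~\ref{lemma:transversal}, now with $\alpha_0=U_0=1$. If some $\kappa_i=\alpha_jU_j(P)$ vanishes, then Lemma~\ref{lemma:relation} gives $y_i(P)=0$ for $i\in E_0$, so $W_0(P)=0$. Hence the critical points in question lie in $X^\circ$, and their Lagrange multipliers $\kappa_i$ are non-zero.

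Thus the critical scheme over $\C^*$ is the scheme of pairs $(P,\kappa)\in X^\circ\times(\C^*)^n$ such that $\kappa$ is constant on each $E_j$, equals $1$ on $E_0$, and
$$
\sum\kappa_i\,dy_i=0,\qquad W_1=\ldots=W_l=1,\qquad W_0\ne0.
$$
The group $\GL(V)$ is transitive on the complement of the boundary in $R$, so the fields $\partial_\xi$ span the tangent bundle of $X^\circ$. The first equation is therefore equivalent to the existence of a (unique) $\varphi$ with $\tr(\varphi\xi)=\kappa_i\psi_i(\xi)$ for all $\xi\in\bb_i$. This implies \eqref{eq:shift}. Conversely, if \eqref{eq:shift} holds, then $\varphi-\kappa_iv_{i+1}\otimes\eta_i$ maps each $F_i^a$ to $F_i^{a-1}$, so it is orthogonal to $\bb_i$. These equivalences hold for points with values in any $\C$-algebra. Taking $\xi=\mathrm{id}$, we get $\kappa_iy_i=\sigma$, where $\sigma=\tr\varphi$. So $W_0=d_0\sigma$, and the equation $W_j=1$ becomes $\kappa_i=d_j\sigma$ for $i\in E_j$.

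Condition \eqref{eq:shift} says that $V$ is a quotient of $\C^n$ compatible with a weighted cyclic shift. The eigenvalues of this shift are the $n$ distinct roots of $\zeta^n=(-1)^{k-1}\prod\kappa_i$. So such quotients form an \'etale cover of the space of $\kappa$, and are labeled by $k$-element sets of eigenvalues. They all lie in $X^\circ$, because $v_m$ is proportional to $(\zeta_1^m,\dots,\zeta_k^m)$. This identifies our scheme with the one given by \eqref{eq:nodes}. These equations say that the ratios $\zeta_a/\zeta_1$ are $n$-th roots of unity, and that $\zeta_1^{d_0}$ is a non-zero constant determined by them. So the critical scheme is finite and reduced, which means that the critical points are non-degenerate.
\end{proof}

\begin{example}
Let $Y$ be the section of $\Gr(2,n)$ by $n-1$ hyperplanes. In the variables $x_i=t_{i+1,1}/t_{i+1,2}$ formula \eqref{eq:f} becomes
$$
f=(1+x_1)\cdots(1+x_{n-3})\Big(1+\frac1{x_1}+\frac1{x_1x_2}+\ldots+\frac1{x_1\cdots x_{n-3}}\Big).
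$$
The non-zero critical values on $Z\setminus Z_\infty$ are $-(1+\varepsilon)^n$, where $\varepsilon^n=1$ and $\varepsilon\ne\pm1$. For the threefold of degree $14$, that is, for $n=6$, they are $27$ and $-1$.
\end{example}

By \cite[\S6]{MR20}, the torus of \cite{EHX97} is also an open subset of $X^\circ$. On it the functions \eqref{eq:y} become the $n$ sums over the basic blocks, in the terminology of \cite[\S4]{PSh17}. Hence the models of \cite{BCFKS98}, and the weak models derived from them in \cite{PSh17,PSh15}, are birational over $\Aff^1$ to our variety $Z$ for the corresponding partition. The mirror proposed in \cite{BCFKS98} for a Calabi--Yau complete intersection of degrees $d_0,\dots,d_l$ is given in that torus by $W_0=\ldots=W_l=1$, with $y_n$ multiplied by a parameter $q$. After rescaling the $y_i$, it becomes the fiber of the above model over $q^{-1/d_0}$. A general fiber of $Z$ is smooth and anticanonical, so we obtain the following.

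\begin{corollary}\label{corollary:CY}
For a Calabi--Yau complete intersection of any dimension in any Grassmannian, a general member of the mirror family of \cite{BCFKS98} is birational to a smooth projective variety with trivial canonical class.
\end{corollary}

\section{Discussion}\label{section:discussion}

Problems~13.3 and~13.4 of \cite{PSh17} are also posed for partial flag varieties. Our result covers Grassmannians and complete flags, but not the intermediate cases. The arguments of Section~\ref{section:proof} use only Definition~\ref{definition:good} and the homogeneity of the $y_c$. However, we checked condition~(B) in two different ways, and we do not know a construction that includes both.

\begin{problem}
Construct tame compactifications for Fano complete intersections in all partial flag varieties, and decide whether they exist for homogeneous spaces of other Lie types.
\end{problem}

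Theorem~\ref{theorem:nodes} does not describe the fiber over $0$. For $\dim Y\ge3$ this fiber is expected to have $h^{1,\dim Y-1}(Y)+1$ irreducible components, see \cite[\S13]{PSh17}. We have not counted them here.

\end{document}
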